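\documentclass[10pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\FFF}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
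\newcommand{\rn}{\mathrm n}
\newcommand{\pD}{\partial D}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\oy}{\overline y}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rdiv}{div}
\DeclareMathOperator{\Def}{def}

\title{Stochastic compressible Navier--Stokes equations with frictional slip:\\
existence by a single limit passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tsuboya's theorem that the stochastically forced compressible Navier--Stokes equations with slip boundary conditions of friction type have a dissipative martingale solution for every $\gamma>3/2$. One parabolic system and one passage to the limit replace the five approximation layers of the original proof. Existence and three of the four moment bounds in that theorem are proved in full generality, and the friction is allowed to vanish. The fourth bound, on the velocity, is false as stated: we give a counterexample in a ball. We prove it when $\gamma\ge 8/3$, which is the exact threshold for its validity for all domains and viscosities, and for every $\gamma>3/2$ when the domain has no tangential stress-free field.
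\end{abstract}

\tableofcontents

\section{Introduction}
Let $D\subset\RR^3$ be a bounded domain with outer unit normal $\rn$, and let $T>0$. The subject of this paper is the system
\begin{align}
 &d\rho+\rdiv(\rho u)\,dt=0 &&\text{in }(0,T)\times D,\label{eq:CE}\\
 &d(\rho u)+\rdiv(\rho u\otimes u)\,dt=\rdiv\mathbb T\,dt+\GG(\rho,\rho u)\,dW &&\text{in }(0,T)\times D,\\
 &u\cdot\rn=0,\quad |(\mathbb T\rn)_\tau|\le g,\quad (\mathbb T\rn)_\tau\cdot u+g|u|=0 &&\text{on }(0,T)\times\pD\label{eq:BC}
\end{align}
for a density $\rho$ and a velocity $u$. The subscript $\tau$ marks the tangential part, $g\ge0$ is the modulus of friction, and $\mathbb T=\mathbb S(\nabla u)-p(\rho)\mathbb I$ with
\[
 \mathbb S(\nabla u)=\mu\bigl(\nabla u+(\nabla u)^T-\tfrac23\rdiv u\,\mathbb I\bigr)+\lambda\rdiv u\,\mathbb I,
 \qquad p(\rho)=a\rho^\gamma,\qquad a,\mu>0,\ \lambda\ge0 .
\]
The noise is $\GG(\rho,q)\,dW=\sum_jG_j(x,\rho,q)\,dW_j$, where the $W_j$ are independent Wiener processes and the functions $G_j\in C^1(D\times[0,\infty)\times\RR^3;\RR^3)$ obey
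\begin{equation}\label{eq:G}
 |G_j(x,\rho,q)|\le g_j(\rho+|q|),\qquad |\nabla_{\rho,q}G_j|\le g_j,\qquad \textstyle\sum_jg_j^2<\infty .
\end{equation}

\subsection{Motivation and previous results}
The deterministic theory of weak solutions is due to Lions \cite{Lio98} and, for $\gamma>3/2$, to Feireisl, Novotn\'y and Petzeltov\'a \cite{Fei01,FNP01}. The recent preprints \cite{HPZ26,LZ26} treat smaller exponents on the torus and in the whole space. Condition \eqref{eq:BC} was handled, without noise, by Ne\v casov\'a, Ogorzaly and Scherz \cite{NOS23}. Martingale solutions were constructed by Breit and Hofmanov\'a \cite{BH16} on the torus (see also \cite{BFH18}) and by Smith \cite{Smi17} under the no-slip condition. Both constructions have four approximation layers. A different deterministic scheme, with five parameters and for $\gamma\ge9/5$, is given in \cite{CMZ22}.

The work closest to ours is that of Tsuboya \cite{Tsu26}, to whom the notion of solution and the existence theorem for \eqref{eq:CE}--\eqref{eq:BC} are due. That proof starts from a time discretization. It then removes, one at a time, a velocity cut-off, a smoothing of the friction, a Galerkin projection, an artificial viscosity and an artificial pressure. Five of these six limits require a new probability space, and the effective viscous flux argument is carried out twice. Our purpose is to show that one limit is enough. We use no lemma of \cite{Tsu26}, and no existence or compactness theorem for compressible flow.

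\subsection{Notation}
We write $Q_T=(0,T)\times D$. Integrals $\int$ and $\iint$ without a domain are over $D$ and $Q_T$. The norm of $L^l(D)$ is $\norm{\cdot}_l$, the mean of $h$ over $D$ is $(h)_D$, and $L^l_tX=L^l(0,T;X)$. Further,
\begin{gather*}
 H^1=W^{1,2}(D),\qquad V=\{w\in H^1:\ w\cdot\rn=0\text{ on }\pD\},\qquad s=\frac{2\gamma}{\gamma+1},\qquad \mu_*=\tfrac43\mu+\lambda,\\
 \fa(u,w)=\int\mathbb S(\nabla u):\nabla w,\qquad J_t(w)=\int_{\pD}g(t)|w|\,d\Gamma,\qquad P(\rho)=\frac{a(\rho^\gamma-\rho)}{\gamma-1}.
\end{gather*}
For $\gamma>3/2$ we have $6/5<s<2$, so the conjugate exponent satisfies $2<s'<6$. The symbol $\lesssim$ hides a deterministic constant, which is independent of the approximation and truncation parameters unless we say otherwise.

\subsection{Weak formulation and main result}
Let $q=\rho u$ and $E(t)=\int\bigl(|q|^2/(2\rho)+P(\rho)\bigr)(t)$. Where $\rho=0$, the quotient $|q|^2/\rho$ means $0$ if $q=0$ and $+\infty$ otherwise. The residuals of the energy and momentum balances are
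\begin{align*}
 \fE(\tau)&=E(0)-E(\tau)-\int_0^\tau\bigl(\fa(u,u)+J_t(u)\bigr)dt
  +\frac12\sum_j\int_0^\tau\!\!\int\frac{|G_j(\rho,q)|^2}{\rho}\,dt+\int_0^\tau\!\!\int\GG(\rho,q)\cdot u\,dW,\\
 \fM(\phi,\bphi)&=-\iint\partial_t\phi\,q\cdot\bphi-\phi(0)\int q(0)\cdot\bphi-\iint\phi\bigl(q\cdot(u\cdot\nabla)\bphi+p(\rho)\rdiv\bphi\bigr)\\
 &\qquad+\int_0^T\phi\,\fa(u,\bphi)\,dt-\int_0^T\phi\int\GG(\rho,q)\cdot\bphi\,dW .
\end{align*}

\begin{definition}[{\cite[Definition 1.1]{Tsu26}}]\label{def:sol}
Let $\Lambda$ be a Borel probability measure on $L^1(D)\times L^1(D)$. A \emph{dissipative martingale solution} with initial law $\Lambda$ consists of a stochastic basis with a complete right-continuous filtration $(\FFF_t)$, a cylindrical $(\FFF_t)$-Wiener process $W$, and a pair $(\rho,u)$ such that:
\begin{itemize}
\item[(1)] $\rho\ge0$ and $q=\rho u$ are progressively measurable, with paths in $C_w([0,T];L^\gamma)$ and $C_w([0,T];L^s)$, and $(\rho_0,q_0)=(\rho,q)(0)$ has law $\Lambda$;
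\item[(2)] $u$ is an adapted random distribution, and $u\in L^2_tV$ a.s.;
\item[(3)] a.s., for all $\phi\in C_c^\infty([0,T))$ and $\psi\in C_c^\infty(\RR^3)$,
\begin{equation}\label{eq:ren}
 \iint\Bigl(b(\rho)(\psi\,\partial_t\phi+\phi\,u\cdot\nabla\psi)+\bigl(b(\rho)-\rho b'(\rho)\bigr)\phi\psi\rdiv u\Bigr)+\phi(0)\int b(\rho_0)\psi=0,
\end{equation}
both for $b(z)=z$ and for every $b\in C^1(\RR)$ that is constant for large $z$;
\item[(4)] a.s., $\fM(\phi,\bphi)=0$ for all $\phi\in C_c^\infty([0,T))$ and $\bphi\in C_c^\infty(D)$;
\item[(5)] a.s., for all $\tau\in[0,T]$, $\phi\in C_c^\infty([0,\tau))$ and $\bphi\in C^\infty(\overline D)\cap V$,
\[
 \fE(\tau)+\fM(\phi,\bphi)+\int_0^\tau J_t(\phi\bphi)\,dt\ge0 .
\]
\end{itemize}
\end{definition}

\begin{remark}
Replacing $\phi$ by its real multiples shows that (4) and (5) together are equivalent to
\begin{equation}\label{eq:split}
 \fE(\tau)\ge0,\qquad |\fM(\phi,\bphi)|\le\int_0^TJ_t(\phi\bphi)\,dt
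\end{equation}
for all $\tau\in[0,T]$, $\phi\in C_c^\infty([0,T))$ and $\bphi\in C^\infty(\overline D)\cap V$. In \cite{Tsu26} the initial momentum is written as $\rho_0u_0$ with $u_0\in L^1$. As in the proof given there, we take $u_0=1_{\{\rho_0>0\}}q_0/\rho_0$. Whether this function is integrable depends on $\Lambda$ alone and plays no role.
\end{remark}

\begin{theorem}\label{thm:main}
Let $D$ be of class $C^{2+\nu}$ with $\nu>0$, let $\gamma>3/2$ and $0\le g\in L^2((0,T)\times\pD)$, and assume \eqref{eq:G}. Suppose that, for some constants $\underline\rho,\overline\rho>0$ and $r\ge4$,
\[
 \Lambda\Bigl\{\rho\ge0,\ \underline\rho\le\int\rho\le\overline\rho\Bigr\}=1,\qquad
 \int_{L^1\times L^1}\Bigl|\int\Bigl(\frac{|q|^2}{2\rho}+P(\rho)\Bigr)\Bigr|^rd\Lambda<\infty .
\]
\begin{itemize}
\item[\rm(i)] There is a dissipative martingale solution with initial law $\Lambda$ such that
\begin{equation}\label{eq:moments}
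 \EE\Bigl[\Bigl(\sup_{t\le T}\int\bigl(\rho^\gamma+\rho|u|^2+|\rho u|^s\bigr)+\int_0^T\fa(u,u)\,dt\Bigr)^r\Bigr]<\infty .
\end{equation}
\item[\rm(ii)] It satisfies $\EE\norm{u}_{L^2_tH^1}^{r/\alpha}<\infty$ with $\alpha=\frac12+\frac5{6(\gamma-1)}$. If $w=0$ is the only $w\in V$ with $\mathbb S(\nabla w)=0$, one may take $\alpha=\frac12$. In this case, and also whenever $\gamma\ge8/3$,
\begin{equation}\label{eq:umoment}
 \EE\norm{u}_{L^2_tH^1}^{r}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

Part (i) contains every assertion of \cite[Theorem 1.3]{Tsu26} except \eqref{eq:umoment}, and it does not need the hypothesis $g\not\equiv0$ made there. That theorem asserts \eqref{eq:umoment} without the restrictions in (ii). We do not prove this, because it is false.

\begin{proposition}\label{prop:counter}
Let $D$ be a unit ball, let $\GG=0$, and let $0\le g\in L^2((0,T)\times\pD)$ be arbitrary. Suppose that $3/2<\gamma<2$, or that $\lambda=0$ and $3/2<\gamma<8/3$. For each $r\ge4$ there is a law $\Lambda$ as in Theorem~\ref{thm:main} for which every dissipative martingale solution violates \eqref{eq:umoment}.
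\end{proposition}

The step of \cite{Tsu26} that fails is Corollary 3.22. It needs a bound for $J_t(u)$ in $L^2(0,T)$, whereas the energy gives one only in $L^1(0,T)$. Our existence proof uses no moment of $\norm{u}_{L^2_tH^1}$.

Theorem~\ref{thm:main}(i) is proved in Sections \ref{sec:approx} and \ref{sec:limit}, following the outline in Section~\ref{sec:outline}. Part (ii) and Proposition~\ref{prop:counter} do not depend on the construction and are proved in the Appendix.

\section{Preliminaries}
\subsection{Elements of functional analysis}
We recall three standard tools.

\emph{Korn's inequality} \cite[Theorems 11.22, 11.23]{FN17}. If $\rho\ge0$, $\int\rho\ge1/M$ and $\int\rho^\gamma\le M$, then
\begin{equation}\label{eq:korn}
 \norm{w}_{H^1}^2\le C(M)\Bigl(\fa(w,w)+\int\rho|w|^2\Bigr),\qquad w\in H^1 .
\end{equation}

\emph{The Neumann problem} (\cite[Chapter 2]{Gri85}, \cite{SS92}). Let $1<l<\infty$. For $h\in L^l$ put $\bphi_h=\nabla\psi$, where $\Delta\psi=h-(h)_D$ and $\nabla\psi\cdot\rn=0$. Then $\norm{\bphi_h}_{W^{1,l}}\lesssim\norm h_l$. For a vector field $f\in L^l$ there is a unique $\cA f\in W^{1,l}$ of mean zero with $\int(\nabla\cA f-f)\cdot\nabla\psi=0$ for all $\psi\in W^{1,l'}$, and $\norm{\cA f}_{W^{1,l}}\lesssim\norm f_l$. The operator $\cQ=\nabla\cA$ is the orthogonal projection of $L^2$ onto gradients, and
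\begin{equation}\label{eq:dual}
 \int f\cdot\bphi_h=-\int h\,\cA f .
\end{equation}
We set $[h]=\norm{\bphi_h}_\infty+|(h)_D|$. Since $W^{1,4}\subset L^\infty$ compactly, $[h]\lesssim\norm h_4$, and $[h]\to0$ if $h\wto0$ in $L^4$.

\emph{Smoothing.} For $0<\eta<1$, let $\Pi_\eta f$ be obtained by applying Stein's extension operator \cite[Chapter VI]{Ste70} to $f$, mollifying at scale $\eta$, and restricting to $D$. Each $\Pi_\eta$ is bounded from $L^1$ to $C^1(\overline D)$. The family is uniformly bounded on $L^l$ and $W^{1,l}$ for $1\le l\le\infty$, and for $l<\infty$ it tends strongly to $I$ on these spaces. Consequently
\begin{equation}\label{eq:ell}
 \ell_\eta:=\norm{I-\Pi_\eta}_{W^{1,s}\to L^2}+\sup_{\norm h_\infty\le1}[(I-\Pi_\eta^*)h]\to0\qquad(\eta\to0).
\end{equation}
Indeed, $W^{1,s}\subset L^2$ compactly, and $(I-\Pi^*_\eta)h_\eta\wto0$ in $L^4$ whenever $\norm{h_\eta}_\infty\le1$.

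The next lemma takes the place of the usual commutator estimates for Riesz transforms.

\begin{lemma}\label{lem:comm}
There is $\theta\in(0,1)$ such that, for $u\in V$ and $\norm h_\infty\le1$,
\[
 \norm{(u\cdot\nabla)\bphi_h-\cQ(hu)}_{s'}+\Bigl|\fa(u,\bphi_h)-\mu_*\int h\rdiv u\Bigr|\lesssim[h]^\theta\norm u_{H^1}.
\]
\end{lemma}
\begin{proof}
Write $\bphi=\bphi_h$ and sum over repeated indices. The matrix $u_j\varphi_i-\varphi_ju_i$ is antisymmetric and annihilates $\rn$ on $\pD$. Its divergence is therefore orthogonal to gradients, that is,
\[
 \cQ\bigl((u\cdot\nabla)\bphi-u\rdiv\bphi\bigr)=\cQ\bigl((\bphi\cdot\nabla)u-\bphi\rdiv u\bigr).
\]
Since $\bphi$ is a gradient, $(u\cdot\nabla)\bphi=\nabla(u\cdot\bphi)-\varphi_j\nabla u_j$, so
\[
 (I-\cQ)(u\cdot\nabla)\bphi=-(I-\cQ)(\varphi_j\nabla u_j).
\]
Adding the two identities gives $\norm{(u\cdot\nabla)\bphi-\cQ(hu)}_2\lesssim[h]\norm u_{H^1}$. For $s'<l<6$, the $L^l$ norm of the same field is $\lesssim\norm u_6$. Interpolation gives the first bound.

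By the symmetry of $\nabla\bphi$ and $\int\rdiv u=0$,
\[
 \fa(u,\bphi)-\mu_*\int h\rdiv u=2\mu\int(\partial_iu_j\,\partial_j\varphi_i-\rdiv u\rdiv\bphi)
 =-2\mu\int_{\pD}\bphi\cdot(u\cdot\nabla)\rn\,d\Gamma .
\]
The last equality holds for any two fields in $V$; it is the polarized form of \cite[Theorem 3.1.1.1]{Gri85}. The boundary integral is $\lesssim[h]\norm u_{H^1}$, and $[h]\lesssim1$.
\end{proof}

We also need the DiPerna--Lions lemma with an error term. Fix $u\in L^2_tV$. For bounded $y,y_0$ and $h\in L^1(Q_T)$, define
\[
 \Def(y,y_0,h)=\sup\Bigl\{\iint(y\,\partial_t\psi+yu\cdot\nabla\psi+h\psi)+\int y_0\psi(0):\ \psi\in C^1(\overline{Q_T}),\ \psi(T)=0,\ |\psi|\le1\Bigr\}.
\]

\begin{lemma}\label{lem:DL}
If $0\le y,y_0\le k$ and $\beta\in C^1([0,k])$, then
\[
 \Def\bigl(\beta(y),\beta(y_0),\beta'(y)h+(\beta(y)-y\beta'(y))\rdiv u\bigr)\le\norm{\beta'}_\infty\Def(y,y_0,h).
\]
\end{lemma}
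\begin{proof}
Since $u\cdot\rn=0$, we may assume $\beta(0)=0$. Extend $u$ to $L^2_tH^1(\RR^3)$, and extend $y,y_0,h$ by zero outside $D$. For $t<0$ put $(y,u,h)=(y_0,0,0)$. Then $\partial_ty+\rdiv(yu)=h+\mathfrak m$ on $(-\infty,T)\times\RR^3$, where $\mathfrak m$ is a measure of total variation at most $\Def(y,y_0,h)$. Mollification in $x$ gives
\[
 \partial_ty_\eta+\rdiv(y_\eta u)=h_\eta+r_\eta+\mathfrak m_\eta ,
\]
with $r_\eta\to0$ in $L^1_{\rm loc}$ by the commutator lemma \cite[Lemma II.1]{DL89}. Mollify also in $t$, at scale $\delta$, and multiply by $\beta'(y_{\eta,\delta})$. The term containing $\mathfrak m$ has $L^1$ norm at most $\norm{\beta'}_\infty\Def(y,y_0,h)$. As $\delta\to0$ and then $\eta\to0$, the other terms converge in distributions to those of the equation for $\beta(y)$.
\end{proof}

\subsection{Elements of stochastic analysis}
Parabolic equations are understood with test functions in $H^1$, that is, with zero flux through $\pD$. We use three published results.

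\emph{Solvability} (a special case of \cite[Theorem 5.1.3]{LR15}). Let $\ep>0$, let $\Sigma:L^2\to\ell^2(L^2)$ be Lipschitz, and let $\cN:[0,T]\times H^1\to(H^1)^*$ be measurable, with
\begin{equation}\label{eq:LR}
 \norm{\cN(t,U)}_{(H^1)^*}\le C(1+\norm U_2),\qquad
 \norm{\cN(t,U)-\cN(t,U')}_{(H^1)^*}\le C(1+\norm{U'}_{H^1})\norm{U-U'}_2 .
\end{equation}
For every bounded $\FFF_0$-measurable datum in $L^2$, the equation $dU=(\ep\Delta U+\cN(t,U))dt+\Sigma(U)dW$ has a unique adapted solution with paths in $C([0,T];L^2)\cap L^2_tH^1$.

\emph{It\^o's formula} \cite[Theorem 3.1]{Kry13}. Let $U$ be adapted with such paths, and let $dU=(\rdiv f+f_0)dt+\sigma dW$, where $f,f_0,\sigma$ are progressively measurable and a.s.\ square integrable on $Q_T$. If $\Phi\in C^2$ has bounded second derivatives, then
\[
 d\int\Phi(U)=\int\Bigl(\Phi'(U)\cdot f_0-\nabla(\Phi'(U)):f+\frac12\sum_j\Phi''(U)(\sigma_j,\sigma_j)\Bigr)dt+\int\Phi'(U)\cdot\sigma\,dW .
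\]

\emph{The Skorokhod--Dudley theorem} \cite[Theorem 1.10.4, Addendum 1.10.5]{VW96}. Let $\Xi_N$ be random variables on $\Omega$ with values in a Polish space and with tight laws. Along a subsequence, there are a probability space $\tilde\Omega$ and measure-preserving maps $\pi_N:\tilde\Omega\to\Omega$ such that $\Xi_N\circ\pi_N$ converges a.s.

The last lemma of this section is a variant of \cite[Lemma 2.1]{DGT11}.

\begin{lemma}\label{lem:SI}
Let $W^N,W$ be cylindrical Wiener processes, each for its own filtration, and let $H^N,H$ be progressively measurable for these filtrations. Suppose that a.s.\ $W^N_j\to W_j$ in $C([0,T])$ for all $j$, and $H^N\to H$ in $L^2_t\ell^2$. Then $\int_0^\cdot H^NdW^N\to\int_0^\cdot H\,dW$ in $C([0,T])$ in probability.
\end{lemma}
\begin{proof}
Divide $[0,T]$ into $i$ equal intervals. Let $S_i$ keep the first $i$ components of a function and replace them on each interval by their means over the preceding one (by $0$ on the first). The $S_i$ are contractions of $L^2_t\ell^2$ that tend strongly to $I$. For fixed $i$, the integrals of $S_iH^N$ are finite sums, and a.s.\ they converge uniformly to that of $S_iH$. To conclude, apply
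\[
 \PP\Bigl(\sup_t\Bigl|\int_0^tK\,dW\Bigr|>\delta\Bigr)\le\delta+\PP\bigl(\norm K^2_{L^2_t\ell^2}>\delta^3\bigr)
\]
to the integrals of $H^N-S_iH^N$ and $H-S_iH$, and let $N\to\infty$ and then $i\to\infty$.
\end{proof}

\section{Approximation system}\label{sec:approx}
\subsection{Outline of the proof of the main result}\label{sec:outline}
We treat the momentum $q$ and the velocity $u$ as separate unknowns. For $N\in\NN$ put
\[
 \ep=e^{-N^2},\qquad L=Ne^{NT},\qquad K_N=\{w\in V:\ |w|\le N,\ |\rdiv w|\le N\text{ a.e.}\}.
\]
The pair $U=(\rho,q)$ is to solve
\begin{align}
 d\rho+\rdiv(\rho u)\,dt&=\ep\Delta\rho\,dt,\label{eq:A1}\\
 dq+\rdiv(q\otimes u)\,dt&=\ep\Delta q\,dt+N(\rho u-q)\,dt+\GG^N(\rho,q)\,dW,\label{eq:A2}
\end{align}
where $\rdiv(q\otimes u)=\sum_i\partial_i(u_iq)$. At each time, $u$ is the minimizer over $K_N$ of
\begin{equation}\label{eq:A3}
 w\mapsto\frac12\fa(w,w)+J_t(w)+\int\Bigl(\frac N2\rho|w|^2-Nq\cdot w-p(\rho)\rdiv w\Bigr).
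\end{equation}
The noise coefficients are $G_j^N=\chi(|q|/(N\rho))\,G_j$ for $\rho>0$ and $G_j^N=0$ for $\rho\le0$, where $\chi(z)=\min\{1,(2-2z)_+\}$. By \eqref{eq:G}, $G_j^N$ is Lipschitz in $U\in\RR^4$ with constant $C(N)g_j$. Fix a stochastic basis carrying $W$ and an $\FFF_0$-measurable pair $(\rho_0,q_0)$ of law $\Lambda$. The initial data are
\[
 \rho_{0,N}=\min\{\max\{\rho_0,1/N\},N\},\qquad q_{0,N}=q_0\,1_{\{1/N\le\rho_0\le N,\ |q_0|\le N\rho_0\}} .
\]
By dominated convergence, $(\rho_{0,N},q_{0,N}/\sqrt{\rho_{0,N}})\to(\rho_0,q_0/\sqrt{\rho_0})$ in $L^\gamma\times L^2$ a.s.

The proof has three steps.
\begin{itemize}
\item[1.] The minimizer is a Lipschitz function of $U$, although $J_t$ is not smooth. So \eqref{eq:A1}--\eqref{eq:A3} is a semilinear stochastic heat equation. Its energy balance shows that the drag term and the constraints produce errors that vanish as $N\to\infty$.
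\item[2.] The potential $\zeta=\cA q$ satisfies a scalar equation of Bernoulli type in all of $D$. From it we obtain both the equi-integrability of the pressure and the effective viscous flux identity. The obstacle to a single limit is the term $\ep b''(\rho)|\nabla\rho|^2$ in the equation for $b(\rho)$: it is bounded only in $L^1$, and it gets multiplied by the unbounded function $\zeta$. We remove the obstacle by truncating $\zeta$.
\item[3.] A single inequality for the functions $k\rho/(k+\rho)$ gives strong convergence of the densities. The renormalized equation for the limit is a consequence, and is not needed beforehand.
\end{itemize}

Several ingredients have earlier sources. The flux identity and the comparison of $\rho\log\rho$ with its weak limit are due to Lions \cite{Lio98}. Bounded functions of the density, and the control of their oscillations by the pressure, come from Feireisl \cite{Fei01}. Transport equations for $\Delta^{-1}\rdiv q$ appear in \cite{VK95,Lio98}; see \cite{FMN20} for an account. The Helmholtz decomposition is used with slip conditions in \cite{MP06}. Truncation at a low level against an $L^1$ term is the device of Boccardo and Murat \cite{BM92}. In the scheme, equal diffusion in both equations is taken from \cite{BH16,BFH18}, a model with bounded $\rdiv u$ is studied in \cite{FLM15}, and the drag term is a relaxation in the spirit of \cite{JX95}.

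\subsection{Solvability of the approximate problem}
\begin{proposition}\label{prop:exist}
Problem \eqref{eq:A1}--\eqref{eq:A3} has a progressively measurable solution with $U\in C([0,T];L^2)\cap L^2_tH^1$ and $u\in L^2_tV$ a.s. It conserves $\int\rho$, and
\begin{equation}\label{eq:max}
 1/L\le\rho\le L,\qquad |q|\le N\rho .
\end{equation}
\end{proposition}
\begin{proof}
In this proof constants depend on $N$. In \eqref{eq:A3} and in the drag term $N(\rho u-q)$, replace $\rho$ for the moment by $\hat\rho=\min\{\max\{\rho,1/L\},L\}$. By \eqref{eq:korn}, the functional \eqref{eq:A3} is then strongly convex on $V$, and it is continuous. It has a unique minimizer $u=u(t,U)$ in the closed convex set $K_N$, characterized by
\begin{equation}\label{eq:VI}
 R(w-u)+J_t(w)-J_t(u)\ge0\qquad(w\in K_N),
\end{equation}
where
\[
 R(w)=\fa(u,w)+N\int(\hat\rho u-q)\cdot w-\int p(\hat\rho)\rdiv w .
\]
Test the inequalities for two minimizers with each other and add. Since $|u|\le N$, this gives
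\[
 \norm{u(t,U)-u(t',U')}_{H^1}\lesssim\norm{U-U'}_2+\norm{g(t)-g(t')}_{L^2(\pD)} .
\]
In particular $u$ is measurable in $(t,U)$. For $u=u(t,U)$ and $u'=u(t,U')$ we get
\[
 \norm{U\otimes u-U'\otimes u'}_2\le N\norm{U-U'}_2+\norm{U'}_3\norm{u-u'}_6\lesssim(1+\norm{U'}_{H^1})\norm{U-U'}_2 .
\]
Thus $\cN(t,U)=-\rdiv(U\otimes u)+(0,N(\hat\rho u-q))$ satisfies \eqref{eq:LR}, and the modified system has a solution. Testing with $1$ gives conservation of mass.

To prove \eqref{eq:max}, suppose that $dz+\rdiv(zu)dt=(\ep\Delta z+f)dt+\sigma dW$, that $z(0)\le0$, and that $f\le0$ and $\sigma=0$ on $\{z>0\}$. The convex function $\Phi(z)=z_+^3/(1+z_+)$ satisfies $0\le z\Phi'-\Phi\le2\Phi$. By It\^o's formula,
\[
 d\int\Phi(z)\le-\int(z\Phi'(z)-\Phi(z))\rdiv u\,dt\le2N\int\Phi(z)\,dt ,
\]
so $z\le0$. Since $|\rdiv u|\le N$, this applies to $z=\rho-Ne^{Nt}$ and to $z=N^{-1}e^{-Nt}-\rho$. Hence $\hat\rho=\rho$. It then applies to $z=e\cdot q-N\rho$ for each unit vector $e$, because $f=Ne\cdot(\rho u-q)\le-Nz$ and $\GG^N=0$ where $|q|\ge N\rho$.
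\end{proof}

\subsection{Uniform estimates}
Put $v=q/\rho$ and $\fd=-R(u)-J_t(u)$. Inequality \eqref{eq:VI} says that $R(w)+J_t(w)\ge-\fd$ on $K_N$. Taking $w=0$ gives $\fd\ge0$. Taking for $w$ the extreme multiples of $\bphi\in V$ that lie in $K_N$ gives
\begin{equation}\label{eq:R}
 |R(\bphi)|\le J_t(\bphi)+\frac{\fd}N\max\{\norm\bphi_\infty,\norm{\rdiv\bphi}_\infty\}
\end{equation}
whenever the maximum is finite. By the definition of $R$, equation \eqref{eq:A2} tested with $\bphi\in V$ reads
\begin{equation}\label{eq:mom}
 d\int q\cdot\bphi=\Bigl\{\int\bigl(q\cdot(u\cdot\nabla)\bphi+p(\rho)\rdiv\bphi-\ep\nabla q:\nabla\bphi\bigr)-\fa(u,\bphi)+R(\bphi)\Bigr\}dt+\int\GG^N\cdot\bphi\,dW .
\end{equation}

\begin{proposition}
Let $\cD=\fa(u,u)+J_t(u)+\fd+\int\bigl(N\rho|u-v|^2+\ep\rho|\nabla v|^2+\ep P''(\rho)|\nabla\rho|^2\bigr)$. Then
\begin{equation}\label{eq:energy}
 dE+\cD\,dt=\frac12\sum_j\int\frac{|G_j^N|^2}{\rho}\,dt+\int\GG^N\cdot v\,dW .
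\end{equation}
The quantity $\cE_N=1+\sup_t\int(\rho|v|^2+\rho^\gamma)+\int_0^T\cD\,dt$ satisfies $\sup_N\EE\,\cE_N^r<\infty$. Moreover, $\norm u_{L^2_tH^1}$ is bounded in probability, uniformly in $N$.
\end{proposition}
\begin{proof}
By \eqref{eq:max}, $U$ stays in a compact subset of $\{\rho>0\}$. So It\^o's formula applies to $\Phi(U)=|q|^2/(2\rho)+P(\rho)$, for which $\Phi'=(P'(\rho)-|v|^2/2,\ v)$. Diffusion contributes the two $\ep$-terms of $\cD$. Transport and drag contribute
\[
 -\int p(\rho)\rdiv u+N\int\rho(u-v)\cdot v=R(u)-\fa(u,u)-N\int\rho|u-v|^2 .
\]
This proves \eqref{eq:energy}. Since mass is conserved, we may replace $E$ there by $\tilde E=1+\int\bigl(\rho|v|^2/2+p(\rho)/(\gamma-1)\bigr)$. By \eqref{eq:G}, the It\^o correction and the $\ell^2$ norm of $\int\GG^N\cdot v$ are both $\lesssim\tilde E$. The Burkholder--Davis--Gundy and Gronwall inequalities give $\EE\,\cE_N^r\lesssim\EE\,\tilde E(0)^r\lesssim1$.

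Finally, $\iint\rho|u|^2\lesssim\cE_N$ and $\int\rho_{0,N}\to\int\rho_0\ge\underline\rho$ a.s. The last assertion therefore follows from \eqref{eq:korn}.
\end{proof}

We record some consequences. Young's inequality gives $|q|^s\le\rho|v|^2+\rho^\gamma$, so at all times
\begin{equation}\label{eq:qs}
 \norm\rho_\gamma+\norm q_s+\Bigl(\sum_j\norm{G_j^N}_s^2\Bigr)^{1/2}\lesssim\cE_N .
\end{equation}
By \eqref{eq:max}, $\ep\iint|\nabla U|^2\lesssim e^{CN}\cE_N$ for a fixed $C$. Our choice of $\ep$ thus yields
\begin{equation}\label{eq:eps}
 NL\,\norm{\ep\nabla U}_{L^2(Q_T)}\lesssim\cE_N/N .
\end{equation}
For $b\in C^2$ and $\psi\in C^1(\overline D)$, the chain rule in \eqref{eq:A1} gives
\begin{equation}\label{eq:b}
 \frac d{dt}\int b(\rho)\psi=\int\bigl(b(\rho)u-\ep\nabla b(\rho)\bigr)\cdot\nabla\psi+\int\Bigl(\bigl(b(\rho)-\rho b'(\rho)\bigr)\rdiv u-\ep b''(\rho)|\nabla\rho|^2\Bigr)\psi .
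\end{equation}
We shall use the increasing, concave, $1$-Lipschitz functions
\[
 b_k(\rho)=\frac{k\rho}{k+\rho}\quad(k\in\NN),\qquad\text{for which}\quad b_k-\rho b_k'=\frac{b_k^2}k,\qquad 0\le\rho-b_k(\rho)\le k^{-1/2}\rho^{3/2}.
\]
Taking $b=b_1$ and $\psi=1$ in \eqref{eq:b} bounds $\ep\iint_{\{\rho\le1\}}|\nabla\rho|^2$ by $C(1+\norm u_{L^2_tH^1})$. On $\{\rho>1\}$ we have $\rho^{-1/2}\lesssim P''(\rho)$. Since $|b_k''|\le2k^{-1/2}(1+\rho)^{-1/2}$, it follows that
\begin{equation}\label{eq:defect}
 \ep\iint|b_k''(\rho)||\nabla\rho|^2\lesssim k^{-1/2}\bigl(\cE_N+\norm u_{L^2_tH^1}\bigr).
\end{equation}

\subsection{The potential of the momentum}
Put $\zeta=\cA q$ and $\sigma_j=\cA G_j^N$, and let $F=p(\rho)-\mu_*\rdiv u$ be the effective viscous flux. By \eqref{eq:qs} and \eqref{eq:max},
\begin{equation}\label{eq:zeta}
 \norm\zeta_{W^{1,s}}+\Bigl(\sum_j\norm{\sigma_j}_{W^{1,s}}^2\Bigr)^{1/2}\lesssim\cE_N,\qquad\norm\zeta_{H^1}\lesssim NL .
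\end{equation}

\begin{lemma}\label{lem:bern}
There is a progressively measurable $B$, a.s.\ in $L^2(Q_T)$, such that
\begin{equation}\label{eq:bern}
 d\zeta+(u\cdot\nabla\zeta+F)\,dt=B\,dt+\sigma\,dW .
\end{equation}
Almost surely, for all measurable $h:Q_T\to[-1,1]$,
\begin{equation}\label{eq:B}
 \Bigl|\iint hB\Bigr|\lesssim\cE_N\bigl(1+\norm u_{L^2_tH^1}\bigr)\sup_t[h(t)]^\theta+\cE_N/N .
\end{equation}
\end{lemma}
\begin{proof}
Take $\bphi=\bphi_h$ with $h\in L^2(D)$ in \eqref{eq:mom}. Using \eqref{eq:dual} and $\int hu\cdot\nabla\zeta=\int q\cdot\cQ(hu)$, we obtain \eqref{eq:bern} with $B$ defined by
\begin{align*}
 \int hB&=\int q\cdot\bigl(\cQ(hu)-(u\cdot\nabla)\bphi_h\bigr)+\Bigl(\fa(u,\bphi_h)-\mu_*\int h\rdiv u\Bigr)\\
 &\qquad+(h)_D\int p(\rho)+\ep\int\nabla q:\nabla\bphi_h-R(\bphi_h).
\end{align*}
The right side is at most $C(N)(1+\norm u_{H^1}+\norm q_{H^1})\norm h_2$, so $B\in L^2(Q_T)$. For \eqref{eq:B}, apply Lemma~\ref{lem:comm} and \eqref{eq:qs} to the first two terms. The third is $\lesssim\cE_N[h]$. For the last two, use \eqref{eq:eps}, \eqref{eq:R} and $J_t(\bphi_h)\le\norm{g(t)}_{L^1(\pD)}[h]$.
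\end{proof}

\section{Limit passage with respect to \texorpdfstring{$N\to\infty$}{N}}\label{sec:limit}
\subsection{Asymptotic limit}\label{sec:asym}
We restore the index $N$ and write $p_N=p(\rho_N)$ and $y_N=b_k(\rho_N)$, suppressing $k$. Choose a sequence $\bphi_i\in C_c^\infty(D)$ that is dense in $L^{s'}$. Let $\Xi_N$ be the following countable list of random variables:
\begin{itemize}
\item the pair $(\rho_{0,N},q_{0,N}/\sqrt{\rho_{0,N}})\in L^\gamma\times L^2$;
\item the processes $W_j\in C([0,\infty))$ and $\int_0^\cdot\int\GG^N\cdot\bphi_i\,dW\in C([0,T])$;
\item the numbers $\cE_N$, $\norm{u_N}_{L^2_tH^1}$ and $\iint\psi f_N$, where $\psi$ runs through a countable dense subset of $C(\overline{Q_T})$ and $f_N$ through
\begin{equation}\label{eq:list}
 \rho_N,\quad q_N,\quad u_N,\quad p_N,\quad y_N,\quad y_Np_N,\quad y_N\rdiv u_N,\quad y_N^2\rdiv u_N\qquad(k\in\NN).
\end{equation}
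\end{itemize}
Each entry has tight laws. For the stochastic integrals this follows from Kolmogorov's criterion, \eqref{eq:qs} and $r\ge4$. So $\Xi_N$ has tight laws in the product space, which is Polish.

Apply the Skorokhod--Dudley theorem and pull back everything with index $N$ by $\pi_N$, including the filtration and the Wiener process. We call the latter $W^N$ and otherwise keep the notation. All statements of Section~\ref{sec:approx} remain true, and now $\Xi_N$ converges a.s. In particular $\cE_N+\norm{u_N}_{L^2_tH^1}$ is a.s.\ bounded. From here on we argue pathwise. The letter $Z$ denotes a finite random constant, independent of $N$ and of the parameters $k,\kappa,\eta$.

Each sequence in \eqref{eq:list} is bounded in $L^1(Q_T)$, so it converges weakly as a sequence of measures on $\overline{Q_T}$. This identifies all the limits below without further extraction. We claim that
\begin{equation}\label{eq:conv}
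\begin{gathered}
 u_N\wto u\ \text{ in }L^2_tV,\qquad \rho_N\to\rho\ \text{ in }C_w([0,T];L^\gamma),\qquad q_N\to q\ \text{ in }C_w([0,T];L^s),\\
 (\rho_N,q_N,\nabla\zeta_N,y_N)\to(\rho,q,\nabla\zeta,\oy)\ \text{ in }L^2_t(H^1)^*,\qquad \zeta_N\to\zeta\ \text{ in }L^2(Q_T),
\end{gathered}
\end{equation}
where $\zeta=\cA q$ and $\oy$ is the weak-$*$ limit of $y_N$ in $L^\infty(Q_T)$.

Indeed, by \eqref{eq:R} and \eqref{eq:eps}, the drift in \eqref{eq:mom} for $\bphi=\bphi_i$ is the sum of a term bounded in $L^2(0,T)$ and a term that tends to $0$ in $L^1(0,T)$. The stochastic integral converges uniformly. Hence the functions $\int q_N\cdot\bphi_i$ are equicontinuous in time, and \eqref{eq:qs} gives the convergence of $q_N$ in $C_w$. The same argument applies to $\rho_N$. Except for $y_N$, the second line follows from the compact embeddings $L^s\subset(H^1)^*$ and $W^{1,s}\subset L^2$. For $y_N$ use the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim87}: by \eqref{eq:b} and \eqref{eq:defect}, $\partial_ty_N$ is bounded in $L^1_t(W^{3,2})^*$.

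Pairing the strong convergences with the weak convergence of $u_N$, we find
\begin{equation}\label{eq:prod}
 (\rho_Nu_N,\ q_N\otimes u_N,\ u_N\cdot\nabla\zeta_N,\ y_Nu_N)\wto(\rho u,\ q\otimes u,\ u\cdot\nabla\zeta,\ \oy u)\quad\text{in }L^{s_0}(Q_T),
\end{equation}
where $1/s_0=1/s+1/6<1$. Since $\iint\rho_N|u_N-v_N|^2\le Z/N$, it follows that $q=\rho u$. The initial data converge strongly to $(\rho,q)(0)$. This pair has law $\Lambda$, and we again call it $(\rho_0,q_0)$. Passing to the limit in \eqref{eq:A1} gives \eqref{eq:ren} for $b(z)=z$. Passing to the limit in \eqref{eq:b} with the help of \eqref{eq:defect} gives
\begin{equation}\label{eq:ybar}
 \Def(\oy,b_k(\rho_0),\overline w)\le Zk^{-1/2},\qquad\text{where }\ k^{-1}y_N^2\rdiv u_N\wto\overline w\ \text{ in }L^2(Q_T).
\end{equation}

Let $W=\lim W^N$, and let $(\FFF_t)$ be the usual augmentation of the filtration generated by the restrictions of $(\rho,q,u,W)$ to $[0,t]$. The increments of $W^N$ after time $t$ are independent of $(\rho_N,q_N,u_N,W^N)|_{[0,t]}$, and independence is preserved under a.s.\ limits. So $W$ is an $(\FFF_t)$-Wiener process. The processes $\rho$ and $q$ are adapted and weakly continuous, hence progressively measurable. This proves (1) and (2) of Definition~\ref{def:sol}.

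\subsection{The pressure and the effective viscous flux}
For $\kappa>0$ let $\Theta(z)=\kappa\arctan(z/\kappa)$. Then
\[
 |\Theta|\le2\kappa,\qquad0\le1-\Theta'(z)\le\min\{1,z^2/\kappa^2\},\qquad|\Theta''|\le1/\kappa,\qquad|z-\Theta(z)|\le z^2/\kappa .
\]
Let $\Pi$ be $0$ or $\Pi_\eta$, and put $f_N=(I-\Pi)\zeta_N$. We apply It\^o's formula to \eqref{eq:A1} and \eqref{eq:bern}. With the index $N$ omitted, the result is
\begin{equation}\label{eq:key}
\begin{aligned}
 d\int y\,\Theta(f)&=\Bigl\{\int y\,\Theta'(f)\bigl(X+(I-\Pi)B\bigr)+\frac12\sum_j\int y\,\Theta''(f)|(I-\Pi)\sigma_j|^2+\cR\Bigr\}dt\\
 &\qquad+\int y\,\Theta'(f)(I-\Pi)\sigma\,dW,
\end{aligned}
\end{equation}
where
\begin{align*}
 X&=-F+\Pi F+\Pi(u\cdot\nabla\zeta)-u\cdot\nabla\Pi\zeta,\\
 \cR&=\int\Theta(f)\bigl(k^{-1}y^2\rdiv u-\ep b_k''(\rho)|\nabla\rho|^2\bigr)-\ep\int\Theta'(f)\nabla y\cdot\nabla f .
\end{align*}
By $k^{-1}y^2\le(k\rho)^{1/2}$, \eqref{eq:defect}, \eqref{eq:eps} and \eqref{eq:zeta},
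\begin{equation}\label{eq:rem}
 \int_0^T|\cR|\,dt\le Z(\kappa k^{1/2}+1/N).
\end{equation}
Stochastic integrals will be removed by the following consequence of Fatou's lemma:
\begin{equation}\label{eq:fatou}
 \text{if }\ \lim_{i\to\infty}\sup_N\EE|M_{N,i}|^2=0,\quad\text{then }\ \liminf_{i\to\infty}\liminf_{N\to\infty}|M_{N,i}|=0\ \text{ a.s.}
\end{equation}
We use \eqref{eq:key} twice, first with large $\kappa$ and then with small $\kappa$.

\begin{proposition}\label{prop:press}
Almost surely, $(p_N)$ is equi-integrable on $Q_T$.
\end{proposition}
\begin{proof}
Take $\Pi=0$ and $\kappa=k^{1/4}$, and omit the index $N$. Then $f=\zeta$ and $X=-F$. The function $h=1-\Theta'(\zeta)+k^{-1}y\,\Theta'(\zeta)$ satisfies
\[
 \max\{y/k,\ 1-\Theta'(\zeta)\}\le h\le1,\qquad\norm{h(t)}_1\le\kappa^{-2}\norm\zeta_2^2+k^{-1}\norm\rho_1\lesssim k^{-1/2}\cE_N^2 .
\]
Add $1/k$ times \eqref{eq:key} to It\^o's formula for $\int(\zeta-\Theta(\zeta))$. This gives
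\begin{align*}
 \iint hp&=\iint hB+\iint\bigl(\mu_*h\rdiv u-(1-\Theta'(\zeta))\,u\cdot\nabla\zeta\bigr)-\frac12\sum_j\iint\Bigl(1-\frac yk\Bigr)\Theta''(\zeta)|\sigma_j|^2\\
 &\qquad+\frac1k\int_0^T\cR\,dt-\Bigl[\int\Bigl(\zeta-\Theta(\zeta)+\frac yk\Theta(\zeta)\Bigr)\Bigr]_{t=0}^{t=T}+M_{N,k},
\end{align*}
where $M_{N,k}=\int_0^T\int h\sigma\,dW$. Each of the first five terms on the right is at most $Z(k^{-c}+1/N)$ for some $c>0$. For the first, use \eqref{eq:B} and $[h]\lesssim\norm h_1^{1/4}$. For the second, use H\"older's inequality and the bounds for $\rdiv u$ and $u\cdot\nabla\zeta$ in $L^{s_0}(Q_T)$. The other three are at most $Z(1/\kappa+\kappa k^{-1/2}+1/N)$ by \eqref{eq:zeta} and \eqref{eq:rem}. Hence
\[
 \lim_{N\to\infty}\iint\frac{\rho_N}{k+\rho_N}\,p_N\le Zk^{-c}+\liminf_{N\to\infty}|M_{N,k}| .
\]
It\^o's isometry gives $\EE|M_{N,k}|^2\lesssim k^{-1/2}\,\EE\,\cE_N^4$. The left side decreases in $k$, so by \eqref{eq:fatou} it tends to $0$. Thus $\lim_k\limsup_N\iint_{\{\rho_N\ge k\}}p_N=0$.
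\end{proof}

In particular, $F_N$ is equi-integrable and converges weakly in $L^1(Q_T)$ to some $\overline F$. Put $\vartheta(t)=T-t$.

\begin{proposition}\label{prop:flux}
Almost surely, $\lim_N\iint\vartheta\,(y_N-\oy)F_N=0$ for every $k$.
\end{proposition}
\begin{proof}
Fix $k$; in this proof constants may depend on it. Take $\Pi=\Pi_\eta$ and $\kappa=\ell_\eta^{1/2}$, where $\eta\to0$ along a sequence. We write $o(1)$ for random quantities that do not depend on $N$ and tend to $0$ a.s.\ with $\eta$. Integrate \eqref{eq:key} against $\vartheta$. After integration by parts in time, the left side is at most $Z\kappa$ in modulus. By \eqref{eq:ell}, \eqref{eq:B} and \eqref{eq:zeta}, the term with $B$ is at most $Z(\ell_\eta^\theta+1/N)$, and the It\^o correction is at most $Z\ell_\eta^2/\kappa$. Together with \eqref{eq:rem}, this gives
\begin{equation}\label{eq:flux1}
 \Bigl|\iint\vartheta\,y_N\Theta'(f_N)X_N\Bigr|\le o(1)+Z/N+|M_{N,\eta}|,
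\end{equation}
where the stochastic integral $M_{N,\eta}$ satisfies $\EE|M_{N,\eta}|^2\lesssim\ell_\eta^2$.

The functions $X_N$ are equi-integrable, uniformly in $N$ and $\eta$. Indeed, the last two terms of $X_N$ are bounded in $L^{s_0}(Q_T)$, and the $\Pi_\eta$ preserve equi-integrability because they are uniformly bounded on $L^1$ and $L^\infty$. Also $\iint(1-\Theta'(f_N))\le Z\ell_\eta^2/\kappa^2=o(1)$. So \eqref{eq:flux1} remains true without the factor $\Theta'(f_N)$.

Now fix $\eta$ and let $N\to\infty$. By \eqref{eq:conv}, $\Pi^*y_N\to\Pi^*\oy$ in $L^2(Q_T)$, and these functions are uniformly bounded. By Egorov's theorem we can pass to the limit in their products with the equi-integrable, weakly convergent sequence $F_N+u_N\cdot\nabla\zeta_N$. Furthermore, $\nabla\Pi\zeta_N\to\nabla\Pi\zeta$ and $y_Nu_N\wto\oy u$ in $L^2(Q_T)$. Therefore
\[
 \lim_N\iint\vartheta\,y_NX_N=-\lim_N\iint\vartheta\,y_NF_N+\iint\vartheta\,\oy\bigl(\Pi\overline F+\Pi(u\cdot\nabla\zeta)-u\cdot\nabla\Pi\zeta\bigr).
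\]
As $\eta\to0$, the last integral tends to $\iint\vartheta\,\oy\overline F$. By \eqref{eq:flux1} and \eqref{eq:fatou}, the modulus of the left side has lower limit $0$. The claim follows.
\end{proof}

\subsection{Strong convergence of the densities}
\begin{proposition}\label{prop:strong}
Almost surely, $\rho_N\to\rho$ and $p_N\to p(\rho)$ in $L^1(Q_T)$, and Definition~\ref{def:sol}(3) holds.
\end{proposition}
\begin{proof}
By concavity, $\oy\le b_k(\rho)$. So $\check\rho=b_k^{-1}(\oy)$ lies in $[0,\rho]$, and $p(\check\rho)\in L^1(Q_T)$. Since $b_k$ is increasing and $1$-Lipschitz,
\begin{equation}\label{eq:mono}
 S_N:=(y_N-\oy)\bigl(p_N-p(\check\rho)\bigr)\ge a\max\{y_N,\oy\}^{\gamma-1}|y_N-\oy|^2\ge a|y_N-\oy|^{\gamma+1}.
\end{equation}
By Proposition~\ref{prop:flux},
\[
 A_k:=\lim_N\iint\vartheta S_N=\mu_*\lim_N\iint\vartheta\,(y_N-\oy)\rdiv u_N<\infty .
\]
We show that $A_k\to0$ as $k\to\infty$.

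The function $\beta(y)=(y+1/k)\log(y+1/k)-y$ is convex on $[0,k]$, with $|\beta'|\le\log(2k)$ and $\beta-y\beta'=-y+\beta'/k$. Take $b=\beta\circ b_k$ and $\psi=1$ in \eqref{eq:b}, and integrate against $\vartheta$. Since $b''\ge-\log(2k)|b_k''|$, estimate \eqref{eq:defect} gives
\[
 \iint\beta(y_N)-T\int\beta(y_N(0))\le\iint\vartheta\bigl(-y_N+k^{-1}\beta'(y_N)y_N^2\bigr)\rdiv u_N+Zk^{-1/2}\log(2k).
\]
On the other hand, Lemma~\ref{lem:DL} and \eqref{eq:ybar}, with the test function $\vartheta$, give
\[
 \iint\beta(\oy)-T\int\beta(b_k(\rho_0))\ge\iint\vartheta\bigl(-\oy\rdiv u+\beta'(\oy)\overline w\bigr)-Zk^{-1/2}\log(2k).
\]
Subtract and let $N\to\infty$. The initial terms cancel, and $\liminf_N\iint\beta(y_N)\ge\iint\beta(\oy)$ by convexity. Hence
\begin{equation}\label{eq:Ak}
 \frac{A_k}{\mu_*}\le\limsup_N\iint\vartheta\,|\beta'(y_N)-\beta'(\oy)|\frac{y_N^2}k|\rdiv u_N|+Zk^{-1/2}\log(2k).
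\end{equation}
We use two pointwise bounds:
\[
 y_N|\beta'(y_N)-\beta'(\oy)|\le4\log(2k)|y_N-\oy|,\qquad
 \Bigl(\frac{y_N}k\Bigr)^2|y_N-\oy|^2\le k^{-1/2}\Bigl(1+\frac{S_N}a\Bigr).
\]
The first follows from $\beta''(y)\le1/y$ if $\oy\ge y_N/2$, and from $y_N\le2|y_N-\oy|$ otherwise. The second is clear if $\max\{y_N,\oy\}\le1$. Otherwise it follows from \eqref{eq:mono}, because $(y_N/k)^2\le(y_N/k)^{1/2}$ and $\gamma-1>1/2$. The Cauchy--Schwarz inequality now turns \eqref{eq:Ak} into
\[
 A_k\le Zk^{-1/4}\log(2k)\,(1+A_k)^{1/2}.
\]
So $A_k\to0$. By \eqref{eq:mono} and $\iint(|\rho_N-y_N|+|\rho-\oy|)\le Zk^{-1/2}$, we conclude that $\iint\vartheta|\rho_N-\rho|\to0$. Proposition~\ref{prop:press} and Vitali's theorem give the two convergences.

It follows that $\oy=b_k(\rho)$ and $\overline w=(b_k(\rho)-\rho b_k'(\rho))\rdiv u$. Let $b\in C^1$ be constant for large arguments. Then $\beta=b\circ b_k^{-1}$ belongs to $C^1([0,k])$, with $\norm{\beta'}_\infty$ bounded uniformly in $k$. By Lemma~\ref{lem:DL} and \eqref{eq:ybar},
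\[
 \Def\bigl(b(\rho),b(\rho_0),(b(\rho)-\rho b'(\rho))\rdiv u\bigr)\le C(b)Zk^{-1/2}.
\]
Letting $k\to\infty$ proves \eqref{eq:ren}.
\end{proof}

\subsection{The momentum and energy inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It remains to verify \eqref{eq:split} and \eqref{eq:moments}. Put $z_N=\sqrt{\rho_N}\,v_N$, so that $z_N-\sqrt{\rho_N}\,u_N\to0$ in $L^2(Q_T)$. By Proposition~\ref{prop:strong}, $\sqrt{\rho_N}\to\sqrt\rho$ in $L^2(Q_T)$, and hence $z_N\wto\sqrt\rho\,u$. By \eqref{eq:prod},
\[
 \lim_N\iint|z_N|^2=\lim_N\iint q_N\cdot u_N=\iint\rho|u|^2 .
\]
Thus $z_N\to\sqrt\rho\,u$ strongly in $L^2(Q_T)$.

The functions $\Gamma_{N,j}=G_j^N(\rho_N,q_N)/\sqrt{\rho_N}$ satisfy $|\Gamma_{N,j}|\le g_j(\sqrt{\rho_N}+|z_N|)$. They converge in measure to $1_{\{\rho>0\}}G_j(\rho,q)/\sqrt\rho$. On $\{\rho>0\}$ this holds by continuity, and on $\{\rho=0\}$ by the bound just stated. The same bound upgrades the convergence to $L^2(Q_T;\ell^2)$. Since $\Gamma_N$, $z_N$ and $\sqrt{\rho_N}$ are also bounded in $L^\infty_tL^2$, the integrands
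\[
 \int\GG^N\cdot\bphi=\int\sqrt{\rho_N}\,\Gamma_N\cdot\bphi,\qquad\int\GG^N\cdot v_N=\int\Gamma_N\cdot z_N
\]
converge in $L^2_t\ell^2$ to $\int\GG(\rho,q)\cdot\bphi$ and $\int\GG(\rho,q)\cdot u$. By Lemma~\ref{lem:SI}, the stochastic integrals in \eqref{eq:mom} and \eqref{eq:energy} converge uniformly in time, a.s.\ along a subsequence.

Integrate \eqref{eq:mom} against $\phi$ and let $N\to\infty$. By \eqref{eq:prod}, Proposition~\ref{prop:strong}, \eqref{eq:eps} and \eqref{eq:R}, we obtain the second inequality in \eqref{eq:split}, a.s.\ for each pair $(\phi,\bphi)$. Its stochastic term equals $\int_0^T\partial_t\phi\,\langle\int_0^t\GG\,dW,\bphi\rangle\,dt$, where $\int_0^\cdot\GG\,dW$ is continuous in $(W^{2,2})^*$. So both sides are pathwise continuous in the test functions, and by separability one null set serves for all of them.

In \eqref{eq:energy}, keep only the part $\fa(u_N,u_N)+J_t(u_N)$ of $\cD$. Its time integral is weakly lower semicontinuous on $L^2_tV$. The energy is convex and lower semicontinuous in $(\rho,q)\in L^\gamma\times L^s$, so \eqref{eq:conv} gives $E(\tau)\le\liminf_NE_N(\tau)$ for every $\tau$. All other terms converge. Hence a.s.\ $\fE(\tau)\ge0$ for all $\tau$. The same semicontinuity gives
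\begin{equation}\label{eq:cE}
 \cE:=1+\sup_t\int\Bigl(\frac{|q|^2}\rho+\rho^\gamma\Bigr)+\int_0^T\fa(u,u)\,dt\le\lim_N\cE_N .
\end{equation}
By Fatou's lemma $\EE\,\cE^r<\infty$. Since $|q|^s\le|q|^2/\rho+\rho^\gamma$, this proves \eqref{eq:moments}.
\end{proof}

\appendix
\section{Appendix: moments of the velocity}
\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Every field with $\fa(\xi,\xi)=0$ belongs to the space $\mathcal K$ of conformal Killing fields
\[
 \xi(x)=2(c\cdot x)x-|x|^2c+Ax+c_0,
\]
where $c,c_0\in\RR^3$ and $A$ is the sum of an antisymmetric matrix and a multiple of $\mathbb I$; see \cite{Dai06}.

\begin{lemma}\label{lem:sub}
If $\xi\in\mathcal K$ and $\norm\xi_{H^1}=1$, then $|\{x\in D:|\xi(x)|\le\delta\}|\lesssim\delta^{3/2}$ for all $\delta>0$.
\end{lemma}
\begin{proof}
By compactness it suffices to prove the bound for small $\delta$, uniformly near each point of the unit sphere of $\mathcal K$.

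Suppose $c\ne0$. Rotate so that $c=|c|e_1$, and write $x=(x_1,z)\in\RR\times\mathbb C$. The first component of $\xi$ is $|c|(x_1^2-|z|^2)$ plus an affine function. The other two have the form $(2|c|x_1+c_1)z+c_2(x_1)$ with $c_1\in\mathbb C$. For fixed $x_1$, the set $\{|\xi|\le\delta\}$ therefore lies in an annulus or disc of area at most $2\pi\delta/|c|$. It also lies in a disc of area $\pi\delta^2/\bigl|2|c|x_1+c_1\bigr|^2$. Integrating the smaller area in $x_1$ gives $C(\delta/|c|)^{3/2}$.

Suppose $c=0$ and $A\ne0$. Then $A$ is injective on some plane. All nearby fields are uniformly bi-Lipschitz on the sections of $D$ parallel to that plane, which gives the bound $C\delta^2$. Finally, near a nonzero constant field the set is empty for small $\delta$.
\end{proof}

By \eqref{eq:korn} with $\rho=1$ and Rellich's theorem, on any closed subspace of $H^1$ the form $\fa$ controls the squared distance to its kernel in that subspace. If the kernel in $V$ is trivial, then $\norm u_{L^2_tH^1}\lesssim\cE^{1/2}$, with $\cE$ as in \eqref{eq:cE}.

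In general, for a.e.\ $t$ choose $\xi\in\mathcal K$ with $\norm{u-\xi}_{H^1}^2\lesssim\fa(u,u)$. Let $\delta$ be a small fixed multiple of $\cE^{-2/(3(\gamma-1))}$. If $\xi\ne0$, Lemma~\ref{lem:sub} and H\"older's inequality show that the set $\{|\xi|\le\delta\norm\xi_{H^1}\}$ carries mass at most $\underline\rho/2$. Hence
\[
 \delta\norm\xi_{H^1}\lesssim\int\rho|\xi|\le\int\rho|u|+\norm\rho_{6/5}\norm{u-\xi}_6\lesssim\cE^{1/2}+\cE^{1/(6(\gamma-1))}\fa(u,u)^{1/2},
\]
where we interpolated $L^{6/5}$ between $L^1$ and $L^\gamma$. Taking the $L^2$ norm in time gives $\norm u_{L^2_tH^1}\lesssim\cE^{\alpha}$ with $\alpha=\frac12+\frac5{6(\gamma-1)}$. Finally, $\alpha\le1$ exactly when $\gamma\ge8/3$.\qed

\subsection{Proof of Proposition~\ref{prop:counter}}
The example is a very light fluid that moves fast, and almost without stress, around a small heavy core.

Let $D=\{|x-e_3|<1\}$, so that $0\in\pD$. In the first case of the proposition put $l=1$ and $\xi=e_3\times x$. In the second put $l=2$ and $\xi=2x_1x-|x|^2e_1$. In both cases $\xi\in V$, $\mathbb S(\nabla\xi)=0$, and $\xi$ is homogeneous of degree $l$. Fix $\chi_0\in C_c^\infty(\RR^3)$ equal to $1$ on $\{|x|\le1\}$. For small $\delta$ let $\bphi=(1-\chi_0(x/\delta))\xi$. Then
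\[
 \bphi\in C^\infty(\overline D)\cap V,\qquad\norm\bphi_{C^1}\lesssim1,\qquad\norm\bphi_2\gtrsim1,\qquad\fa(\bphi,\bphi)\lesssim\delta^{2l+1}.
\]
For $m\in(0,1)$ consider the data
\[
 \rho_0=m+\delta^{-3}1_{\{|x|<\delta\}},\qquad q_0=(mE_\delta)^{1/2}\bphi,\qquad\text{where }E_\delta=\delta^{-3(\gamma-1)} .
\]
Their mass lies between two positive constants, and their energy is $\lesssim E_\delta$. We claim that, if $m=m(\delta)$ is small enough, every path with these data that satisfies \eqref{eq:ren} and \eqref{eq:split} has
\begin{equation}\label{eq:claim}
 \norm u^2_{L^2_tH^1}\gtrsim E_\delta\,\delta^{-2l-1}=E_\delta^{2\alpha_l},\qquad\alpha_l=\frac12+\frac{2l+1}{6(\gamma-1)} .
\end{equation}
We may assume $\norm u^2_{L^2_tH^1}\le E_\delta^{2\alpha_l}$. Below, $o(\cdot)$ refers to $m\to0$ with $\delta$ fixed, uniformly over such paths and over $t\le t_*:=c_*m\delta^{-2l-1}$. The small constant $c_*$ does not depend on $\delta$ or $m$.

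\emph{The momentum persists until time $t_*$.} The first inequality in \eqref{eq:split} and conservation of mass give $\cE\lesssim E_\delta$. The second, with $\phi$ approximating $1_{[0,t]}$, gives
\[
 \Bigl|\int(q(t)-q_0)\cdot\bphi\Bigr|\lesssim(tE_\delta\delta^{2l+1})^{1/2}+tE_\delta+t^{1/2}\norm g_{L^2((0,t)\times\pD)}\le(c_*mE_\delta)^{1/2}+o(m^{1/2}).
\]
So, for small $c_*$ and then small $m$,
\begin{equation}\label{eq:low}
 \int q(t)\cdot\bphi\ge\tfrac12(mE_\delta)^{1/2}\norm\bphi_2^2\qquad(t\le t_*).
\end{equation}

\emph{It is carried by light fluid.} Let $I(t)=\int\rho|\bphi|^2$. Then $I(0)=m\norm\bphi_2^2$, and the continuity equation gives $|I'|\lesssim(E_\delta I)^{1/2}$. Hence $I(t)\le m\norm\bphi_2^2+o(m)$. Fix $\beta\in C^1(\RR)$, constant for large arguments, with $\beta(1)=1$ and $0\le\beta(z)\le\min\{z,2\}$ for $z\ge0$. Put $b(z)=m\beta(z/m)$. Then $|b|+|zb'|\lesssim m$ for $z\ge0$, so \eqref{eq:ren} gives, for a.e.\ $t\le t_*$,
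\[
 \int b(\rho(t))|\bphi|^2\ge m\norm\bphi_2^2-Cm\,t^{1/2}\norm u_{L^2_tH^1}=m\norm\bphi_2^2-o(m).
\]
Therefore $\int(\rho-b(\rho))|\bphi|^2=o(m)$. Splitting $q=b(\rho)u+(\rho-b(\rho))u$, we get
\[
 \int q(t)\cdot\bphi\le2m\norm{u(t)}_2\norm\bphi_2+o(m^{1/2}).
\]
Comparison with \eqref{eq:low} shows that $\norm{u(t)}_2^2\gtrsim E_\delta/m$ for a.e.\ $t\le t_*$. This proves \eqref{eq:claim}.

The hypotheses on $\gamma$ say that $\alpha_l>1$. Take $\delta_i=2^{-i}$ for large $i$, and let $\Lambda$ give the corresponding datum a weight proportional to $i^{-2}E_{\delta_i}^{-r}$. Then $\Lambda$ satisfies the assumptions of Theorem~\ref{thm:main}. By \eqref{eq:claim}, every solution with initial law $\Lambda$ has
\[
 \EE\norm u_{L^2_tH^1}^r\gtrsim\sum_ii^{-2}E_{\delta_i}^{\,r(\alpha_l-1)}=\infty .
\]
This proves Proposition~\ref{prop:counter}.\qed

\end{document}
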